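# 3d Modularity for Negative Seifert Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Coman, Kucharski, Passaro and Sgroi conjectured that the defect $\hat Z$-invariants of a negative Seifert manifold with three singular fibres span a Weil representation of the form $\Theta^{m+K}$ or $\Theta^{m+K,\mathrm{irr}}$. They proved this for Brieskorn spheres. We determine the span for every negative Seifert manifold over $S^2$, with any number of singular fibres. First, we show that it is always governed by representations of the full metaplectic group. For three fibres it is the image of one explicit integer matrix. Second, we give a closed formula for its irreducible components. This decides the conjecture for each manifold, and proves it whenever the multiplicities are pairwise coprime. Third, we show that the conjectured form of the representation is false in general. There are infinitely many counterexamples, and $M(-2;\frac12,\frac13,\frac56)$ is one of the smallest possible index.

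## 1 Introduction, Background, and Summary

We first recall the objects that enter the Modularity Conjecture of [1] and review what is known about it. We then list our results.

#### False Theta Functions and Weil Representations

Let $\Theta_m$ be the space of functions $\mathbb Z/2m\to\mathbb C$, with standard basis $e_r$. We write $[X]=1$ if the statement $X$ holds and $[X]=0$ otherwise. The Weil representation of $\widetilde{\mathrm{SL}}_2(\mathbb Z)$ on $\Theta_m$ is generated by
$$\mathcal T_{r,r'}=e^{\pi i r^2/2m}[r=r'],\qquad \mathcal S_{r,r'}=(2im)^{-1/2}e^{-\pi i rr'/m}.$$
For every $c\mid m$ it commutes with the matrix [5]
$$\Omega_m(c)_{r,r'}=[r+r'\equiv0 \bmod 2c]\,[r-r'\equiv 0\bmod 2m/c].\tag{1.1}$$

The divisors $c$ with $\gcd(c,m/c)=1$ form a group $\mathrm{Ex}_m$ under $c*c'=cc'/\gcd(c,c')^2$. Let $K\subset \mathrm{Ex}_m$ be a subgroup with $m\notin K$. Then $\Theta^{m+K}$ is the space of odd functions fixed by $\Omega_m(c)$ for all $c\in K$. Its subspace $\Theta^{m+K,\mathrm{irr}}$ consists of the functions killed by $\Omega_m(c)$ whenever $c>1$ and $c^2\mid m$. We allow non-maximal $K$ in both cases, which only makes the conjecture below easier to satisfy.

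For $f\in\Theta_m$ and $k\ge0$ put
$$\tilde\theta^{(k)}_f(\tau)=\sum_{r\in\mathbb Z}\operatorname{sgn}(r)\,r^kf(r)\,q^{r^2/4m},\qquad q=e^{2\pi i\tau}.\tag{1.2}$$
This depends only on the part of $f$ of parity $(-1)^{k+1}$, and it determines that part. We write $\tilde\theta_f=\tilde\theta_f^{(0)}$ and $\tilde\theta_{m,r}=\tilde\theta_{e_r}$. A finite sum of series (1.2) is a *false theta series of index $m$*.

The vector $(\tilde\theta_{m,r})_r$ is the Eichler integral of a vector-valued cusp form of weight $3/2$. It is therefore a quantum modular form of weight $1/2$ for the Weil representation [7, 8, 4].

#### $\hat Z$-invariants and the Modularity Conjecture

The series $\hat Z_b(M_3)$ of [2, 3] are labelled by $\mathrm{Spin}^c$ structures $b$. For negative Seifert manifolds with three singular fibres they are false theta functions, up to a prefactor and a polynomial [4, 9]. Usually they account for only part of a Weil representation [4]. To supply the rest, [1] uses the invariants $\hat Z_b(M_3;W_{\boldsymbol\nu})$ with Wilson lines on the singular fibres.

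Write $f_1\sim f_2$ if $f_1-Cq^\Delta f_2$ has finitely many terms for some $C\neq0$ and $\Delta\in\mathbb Q$. Let $\mathcal Z(M_3)$ be the span of the false theta series that are equivalent to some $\hat Z_b(M_3;W_{\boldsymbol\nu})$.

**Modularity Conjecture** ([1, Conjecture 4, part 1]). *For a negative Seifert manifold with three singular fibres, $\mathcal Z(M_3)=\{\tilde\theta_f:f\in\Theta\}$, where $\Theta=\Theta^{m+K}$ or $\Theta^{m+K,\mathrm{irr}}$ for some $m$ and $K$.*

In [1] this is written as a relation $\sim$ between spans. We read it as it is used in the proof of [1, Theorem 1]: each invariant is stripped of its own prefactor, and both inclusions are required. One inclusion alone is already satisfied by $K=\{1\}$.

The conjecture is proved in [1] for Brieskorn spheres and tested on a list of further examples. Related work falls into three groups.

- Closed formulas for individual Seifert invariants appear in [11, 12, 13, 14].
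- Modular transformations were obtained for Seifert homology spheres in [15, 16], and for general false theta functions in [17].
- Vector-valued forms were found case by case for spherical manifolds and for the links of Arnold's fourteen singularities, by Hikami [10] and by Di and Sun [18]. For these fourteen links, [18] also observes the value of the index $m$ used below.

To our knowledge, none of these works determines $\mathcal Z(M_3)$ in general. This leaves two questions.

> *Question 1: Do the defect invariants always close under the modular group?*
>
> *Question 2: Which representation do they span, and is it of the conjectured form?*

#### Summary of Results

Let $M_3=M(a;q_1/p_1,\dots,q_n/p_n)$, with $n\ge3$, $0<q_i<p_i$ and $\gcd(p_i,q_i)=1$. It is *negative* if $\mathfrak e=a+\sum q_i/p_i<0$, which we assume throughout. Put
$$P=\operatorname{lcm}(p_1,\dots,p_n),\qquad \bar p_i=P/p_i,\qquad N=-\mathfrak eP\in\mathbb Z_{>0},\qquad m=NP.$$
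For $J\subset[n]=\{1,\dots,n\}$ put $P_J=\operatorname{lcm}_{i\in J}p_i$ and $w_J=P_J^{-1}\prod_{i\in J}p_i$, with $P_\emptyset=w_\emptyset=1$.

- For three fibres, $\mathcal Z(M_3)$ consists of the $\tilde\theta_f$ with $f$ in the image of
$$G=\sum_{J\subset\{1,2,3\}}(-1)^{3-|J|}\,w_J\,\Omega_m(P/P_J).\tag{1.3}$$
Theorem 1 proves this together with its analogue for every $n$. The answer to Question 1 is therefore yes.

- Theorem 2 lists the irreducible components. Corollary 2 turns the list into a necessary and sufficient condition for the Modularity Conjecture. This answers Question 2.

- Theorems 3 and 4 simplify the answer when neither $2$ nor $3$ divides two of the $p_i$. In particular, the conjecture holds with explicit $m$ and $K$ for pairwise coprime $p_i$ and any $H_1(M_3)$.

- Theorem 5 disproves the conjecture in general.

We do not treat the second part of [1, Conjecture 4], on positive manifolds. There the invariants themselves have only conjectural definitions.

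## 2 Defect $\hat Z$-invariants and Modularity

We first reduce each defect invariant to a one-dimensional sum. We then find the span of these sums by computing a Gram matrix.

### 2.1 Seifert Manifolds

We use the standard star-shaped plumbing graph, with vertex set $V$ and plumbing matrix $\mathsf M$. The central vertex $v_0$ has weight $a$. The $i$-th leg has weights $-k_1,\dots,-k_s\le-2$, where $p_i/q_i=k_1-1/(k_2-\cdots)$. Its end vertex is $v_i$.

**Definition 1** ([1, Definition 1]). For $\boldsymbol\nu\in\mathbb Z_{\ge0}^n$ and $b\in(\deg v)_v+2\mathbb Z^V$, let $\beta$ be obtained from $b$ by adding $\nu_i$ at $v_i$. Up to a monomial prefactor,
$$\hat Z_b(M_3;W_{\boldsymbol\nu})=\mathrm{vp}\oint\prod_{v}\frac{dz_v}{2\pi iz_v}\;\frac{\prod_i\big(z_{v_i}^{1+\nu_i}-z_{v_i}^{-1-\nu_i}\big)}{(z_{v_0}-z_{v_0}^{-1})^{n-2}}\sum_{y\in2\mathsf M\mathbb Z^V\pm\beta}q^{-y^T\mathsf M^{-1}y/4}z^y .\tag{2.1}$$
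The principal value is the average of the expansions in $|z_{v_0}|>1$ and $|z_{v_0}|<1$.

Each invariant singles out at most one false theta series up to scale, by the following lemma.

**Lemma 1.** *Two equivalent non-zero false theta series, of any indices, are proportional.*

*Proof.* Suppose that $f_1-Cq^\Delta f_2$ is a finite sum, where $f_1,f_2$ have indices $m_1,m_2$. The coefficients of $f_1$ form a non-zero quasi-polynomial in $r$. They are therefore non-zero along some progression $r_0+2m_1t$ for all large $t$.

Put $x_t=(r_0+2m_1t)/\sqrt{4m_1}$. For large $t$ we have $x_t^2=y_t^2+\Delta$ with $y_t\in\mathbb Z_{>0}/\sqrt{4m_2}$. Then $x_t-y_t\to0$, so $y_{t+1}-y_t\to\sqrt{m_1}$. These differences lie in a discrete set, so they eventually equal $\sqrt{m_1}$. Hence $x_t-y_t$ is eventually constant, and thus zero.

It follows that $\Delta=0$ and that $m_1/m_2$ is a rational square. So $f_1-Cf_2$ is a false theta series of a common index with finitely many terms, and it vanishes. ∎

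Let $B(x)=\binom{(x+n-4)/2}{n-3}$. This polynomial has degree $n-3$ and satisfies $B(-x)=(-1)^{n-3}B(x)$. For $u=(u^+,u^-)\in\mathbb Z^n\times\mathbb Z^n$ and $j\in\mathbb Z$ put
$$r_j=nP+2Nj+\sum_i(u_i^++u_i^-)\bar p_i,\qquad x_i=\frac{u_i^--u_i^+}{p_i},\qquad \chi_i^\pm(j)=[q_ij\equiv u_i^\pm\bmod p_i].$$
The next statement is a variant of the known formulas in [11, 13, 14], with the $\mathrm{Spin}^c$ structure and the defects combined into the single label $u$.

**Proposition 1.** *Up to $\sim$, the defect invariants of $M_3$ are exactly the false theta series*
$$Z_u=\sum_{j\in\mathbb Z}\operatorname{sgn}(r_j)\,q^{r_j^2/4m}\sum_{s\in\{\pm1\}^n}B\Big(\frac{r_j}P-\sum_is_ix_i\Big)\prod_is_i\,\chi_i^{s_i}(j),\tag{2.2}$$
*where $u$ runs over the pairs with all $x_i>0$.*

*Proof.* Put $A_i=1+\nu_i$. A vector $y$ contributes to (2.1) only if its central entry $y_0$ is congruent to $n$ modulo $2$, its entry at $v_i$ is $s_iA_i$ with $s_i=\pm1$, and its other entries vanish. By the binomial expansion its coefficient is
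$$\tfrac12(-1)^n\operatorname{sgn}(y_0)B(y_0)\prod_i s_i .$$
This is even in $y$. So we may sum over the coset $\beta+2\mathsf M\mathbb Z^V$ alone, at the cost of a non-zero constant.

The inverse of the plumbing matrix of the $i$-th leg has first diagonal entry $-q_i/p_i$ and corner entry $-1/p_i$. Taking the Schur complement of the legs gives
$$-\tfrac14\,y^T\mathsf M^{-1}y=\frac{r^2}{4m}+\Delta,\qquad r=Py_0+\sum_is_iA_i\bar p_i,\tag{2.3}$$
where $\Delta$ depends only on the $A_i^2$.

It remains to impose the coset condition. Let $\mathbb L$ be the quotient of $\mathbb Z^V$ by the non-central columns of $\mathsf M$. Let $h$ and $g_i$ be the classes of $v_0$ and $v_i$. Eliminating generators along each leg shows that
$$\mathbb L=\langle h,g_1,\dots,g_n\mid p_ig_i=h\rangle,$$
and that the central column has class $ah+\sum q_ig_i$. A relation $t_0h=\sum t_ig_i$ holds in $\mathbb L$ exactly when $p_i\mid t_i$ for all $i$ and $t_0=\sum t_i/p_i$.

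Let $y^+$ be the contributing vector with $y_0=n$ and all $s_i=1$. Write the class of $(\beta-y^+)/2$ as $\sum u_i^+g_i$, and put $u_i^-=u_i^++A_i$. Every $u^+\in\mathbb Z^n$ arises from some $b$. A vector $y$ with $y_0=n+2t$ lies in $\beta+2\mathsf M\mathbb Z^V$ if and only if
$$(t+aj)h=\sum_i(u_i^{s_i}-q_ij)g_i\quad\text{for some }j\in\mathbb Z .$$
This means that $\chi_i^{s_i}(j)=1$ for all $i$ and that $t=\sum u_i^{s_i}/p_i-\mathfrak ej$. Substituting into (2.3) gives $r=r_j$, so $j$ is unique. Finally, $\operatorname{sgn}(y_0)=\operatorname{sgn}(r_j)$ for all but finitely many $j$. ∎

### 2.2 Modularity

For $\eta\in\{\pm1\}^n$ and $I\subset[n]$ write $\eta^I=\prod_{i\in I}\eta_i$. Define
$$\phi^\eta_u=\sum_{j\in\mathbb Z/P}\ \prod_i\big(\chi_i^+(j)+\eta_i\chi_i^-(j)\big)\,e_{r_j}\in\Theta_m,\qquad G_\eta=\sum_{J\subset[n]}\eta^{J^c}\,w_J\,\Omega_m(P/P_J).\tag{2.4}$$
For $n=3$ and $\eta=(-1,-1,-1)$, the matrix $G_\eta$ is $G$. The next lemma is the main step.

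**Lemma 2.** *The matrix $G_\eta$ is positive semi-definite. Its image is the span of the $\phi_u^\eta$ with $u\in\mathbb Z^{2n}$.*

*Proof.* Shifting $u_1^+$ by $-np_1$ removes the term $nP$ from $r_j$ and changes no congruence, so we drop that term. The vector $\phi^\eta_u$ is real and depends only on $u$ modulo $2m$. The span in question is therefore the image of the positive semi-definite matrix
$$\Gamma=\sum_{u\in(\mathbb Z/2m)^{2n}}\phi^\eta_u(\phi_u^\eta)^T.$$
We show that $\Gamma$ is a positive multiple of $G_\eta$.

Expand both factors. For each $i$, a term selects one of $u_i^\pm$ in each factor. It has weight $1$ if the selections agree and $\eta_i$ otherwise. Exchanging $u_i^+$ and $u_i^-$ preserves $r_j$. So we may assume that the first factor always selects $u_i^+$, at the cost of a factor $2^n$. If $J$ is the set of indices where the selections agree, we get
$$\Gamma=2^n\sum_J\eta^{J^c}\sum_{(u,j,j')\in X_J}e_{r_j}e_{r_{j'}}^T.\tag{2.5}$$
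Here $X_J$ is the subgroup of $(\mathbb Z/2m)^{2n}\times(\mathbb Z/P)^2$ defined by the following congruences modulo $p_i$:
$$u_i^+\equiv q_ij\quad(i\in[n]),\qquad j\equiv j'\quad(i\in J),\qquad u_i^-\equiv q_ij'\quad(i\notin J).$$
Its order is
$$|X_J|=\frac{P^2}{P_J}\cdot\frac{(2m)^{2n}}{\prod_{i\in[n]}p_i\prod_{i\notin J}p_i}=C\,w_J,$$
with $C>0$ independent of $J$.

The map $(u,j,j')\mapsto(r_j,r_{j'})$ is a homomorphism $X_J\to(\mathbb Z/2m)^2$. Put $c=P/P_J$. We claim that the image is the subgroup $H_c$ on which $\Omega_m(c)$ is supported.

First, $r_j-r_{j'}=2N(j-j')$ is divisible by $2NP_J=2m/c$. Next, $N\equiv-\sum q_i\bar p_i\pmod P$, so for any integer lifts
$$\tfrac12(r_j+r_{j'})\equiv\sum_i(u_i^++u_i^--q_ij-q_ij')\,\bar p_i\pmod P .$$
The terms with $i\notin J$ are divisible by $P$, and those with $i\in J$ are divisible by $c$. Hence the image lies in $H_c$.

Conversely, $j-j'$ can be any multiple of $P_J$. So $r_j-r_{j'}$ takes all $c$ values allowed in $H_c$. For $j=j'=0$, the common value $r_j=r_{j'}$ runs over the subgroup generated by $P$ and the $\bar p_i$ with $i\in J$. This subgroup is $c\mathbb Z/2m$, so we obtain all diagonal elements of $H_c$. The claim follows, and $|H_c|=c\cdot 2m/c=2m$.

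The inner sum in (2.5) is therefore $(Cw_J/2m)\,\Omega_m(P/P_J)$. ∎

Call $\eta$ *$k$-admissible* if the number of its entries equal to $-1$ lies in $\{k+3,k+5,\dots\}$. Let $\mathcal V_k$ be the part of parity $(-1)^{k+1}$ of $\sum_\eta\operatorname{im}G_\eta$, where $\eta$ runs over the $k$-admissible signs.

**Theorem 1.** *For every negative Seifert manifold with $n\geq3$ singular fibres,*
$$\mathcal Z(M_3)=\bigoplus_{k=0}^{n-3}\big\{\tilde\theta_f^{(k)}:f\in\mathcal V_k\big\},$$
*and each $\mathcal V_k$ is a subrepresentation of $\Theta_m$. For $n=3$ there is a single summand, and $\mathcal V:=\mathcal V_0$ is the odd part of $\operatorname{im}G$.*

*Proof.* By Lemma 1 and Proposition 1, $\mathcal Z(M_3)$ is spanned by the $Z_u$ with all $x_i>0$. Take any $u$ and replace $u_i^\pm$ by $u_i^\pm\mp p_it_i$. This preserves $r_j$ and $\chi_i^\pm$. It replaces $x_i$ by $x_i+2t_i$, which is positive for large $t_i$.

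With $r_j$ and $\chi^\pm_i$ fixed, (2.2) is a polynomial in $x$. Its values for all large $t_i$ span the same space as its coefficients. By Taylor's formula, the coefficient of $x^\alpha$ is
$$\frac{(-1)^{|\alpha|}}{\alpha!}\sum_{r\in\mathbb Z}\operatorname{sgn}(r)\,B^{(|\alpha|)}(r/P)\,\phi_u^\eta(r)\,q^{r^2/4m},\qquad \eta_i=(-1)^{1+\alpha_i}.$$

Fix $\eta$, and let $t$ be the number of its entries equal to $+1$. Then $|\alpha|$ takes the values $t,t+2,\dots$. The non-zero derivatives $B^{(|\alpha|)}$ have degree $n-3-|\alpha|$ and are even or odd. They therefore span the monomials $r^k$ with $n-3-t-k\in2\mathbb Z_{\ge0}$. These are exactly the $k$ for which $\eta$ is $k$-admissible.

Lemma 2 now gives the formula. The sum is direct because a quasi-polynomial determines its coefficients. The matrices $G_\eta$ and the reflection $\Omega_m(m)$ commute with the Weil representation, so each $\mathcal V_k$ is invariant. ∎

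**Corollary 1.** *For $n=3$, the functions $F_r=\sum_{r'}G_{r,r'}\tilde\theta_{m,r'}$ span $\mathcal Z(M_3)$. They form a vector-valued quantum modular form of weight $1/2$ for the full metaplectic group.*

*Proof.* The constant symmetric matrix $G$ commutes with the multiplier system of $(\tilde\theta_{m,r})_r$. ∎

**Remark 1.**

- Corollary 1 proves the weaker quantum Jacobi form version of the conjecture, [1, Conjecture 4′, part 1], for all negative manifolds with three fibres. The Jacobi form is $\sum_r\overline{F_r(\tau)}\,\theta_{m,r}(\tau,z)$, where $\theta_{m,r}$ are the index $m$ theta functions.

- For $n\ge4$, the series $\tilde\theta^{(k)}_f$ is proportional to the $\lfloor k/2\rfloor$-th derivative of $\tilde\theta^{(0)}_f$ or $\tilde\theta^{(1)}_f$. These are Eichler integrals of theta functions of weight $3/2$ and $1/2$.

- The space $\mathcal Z(M_3)$ depends only on the $p_i$ and on $|H_1(M_3)|=|\mathfrak e|\prod p_i$. A related statement for the single series $\sum_b\hat Z_b$ is proved in [13].

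- Let $\Lambda_c$ be the divisor of $t^c-1$, so that $\Lambda_c\Lambda_{c'}=\gcd(c,c')\Lambda_{\operatorname{lcm}(c,c')}$. Then $G$ is obtained by expanding $\prod_i(\Lambda_{p_i}-\Lambda_1)$ and replacing $\Lambda_c$ by $\Omega_m(P/c)$. This product is the Milnor–Orlik divisor [19] of the monodromy of $z_1^{p_1}+z_2^{p_2}+z_3^{p_3}$.

## 3 Irreducible Components

We now diagonalise $G_\eta$ and compare the outcome with the conjecture.

### 3.1 Eigenvalues

We recall Skoruppa's decomposition of $\Theta_m$ [6]. By the Chinese remainder theorem, $\Theta_m=\bigotimes_\ell W_\ell$ over the primes $\ell$, where $W_\ell$ is the space of functions on $\mathbb Z_\ell/2m\mathbb Z_\ell$.

Fix $\ell$ and let $\mu=\operatorname{ord}_\ell m$. For $0\le2\delta\le\mu$, let $\Pi_\delta$ be the orthogonal projection onto the functions that are supported on $\ell^\delta\mathbb Z_\ell$ and periodic modulo $2\ell^{\mu-\delta}$. Put $\Pi_\delta=0$ for $2\delta>\mu$. The images decrease with $\delta$. They are preserved by the reflection $R:r\mapsto-r$, which acts trivially on the image when $2\delta=\mu$.

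Let $\gamma=\operatorname{ord}_\ell c$. By (1.1), the $\ell$-factor of $\Omega_m(c)$ is
$$\ell^\gamma\,\Pi_\gamma\quad(2\gamma\le\mu),\qquad\qquad \ell^{\mu-\gamma}R\,\Pi_{\mu-\gamma}\quad(2\gamma>\mu).\tag{3.1}$$

Now let $d^2\mid m$, and choose signs $\epsilon=(\epsilon_\ell)$ with $\epsilon_\ell=1$ whenever $\ell\nmid m/d^2$. Put $\delta=\operatorname{ord}_\ell d$. Define $\Theta_m(d,\epsilon)$ as the tensor product over $\ell$ of the $\epsilon_\ell$-eigenspaces of $R$ on $\operatorname{im}(\Pi_\delta-\Pi_{\delta+1})$. These spaces are non-zero, irreducible and pairwise inequivalent, and $\Theta_m$ is their direct sum [6]. We write $\epsilon(c)=\prod_{\ell\mid c}\epsilon_\ell$, so that $\Theta_m(d,\epsilon)$ has parity $\epsilon(m)$.

**Theorem 2.** *The matrix $G_\eta$ acts on $\Theta_m(d,\epsilon)$ by the non-negative integer*
$$\lambda_\eta(d,\epsilon)=\sum_{J\subset[n]}\eta^{J^c}\,w_J\,\omega(P/P_J),\tag{3.2}$$
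*where, with $c_0=\gcd(c,m/c)$,*
$$\omega(c)=c_0\,[c_0\mid d]\,\epsilon(c/c_0).$$
*The space $\mathcal V_k$ is the direct sum of the $\Theta_m(d,\epsilon)$ for which $\epsilon(m)=(-1)^{k+1}$ and $\lambda_\eta(d,\epsilon)>0$ for some $k$-admissible $\eta$.*

*Proof.* The projection $\Pi_\gamma$ acts on $\Theta_m(d,\epsilon)$ by $[\gamma\le\delta]$. The primes dividing $c/c_0$ are those with $2\gamma>\mu$. So (3.1) shows that $\Omega_m(c)$ acts by $\omega(c)$. Non-negativity follows from Lemma 2. ∎

### 3.2 A Criterion for the Conjecture

Call $m/d^2$ the *level* of $\Theta_m(d,\epsilon)$. The substitution $r=dr'$ identifies this component with $\Theta_{m/d^2}(1,\epsilon)$ and preserves $\tilde\theta_f$. So the series attached to an odd component depend only on the pair (level, $\epsilon$).

The spaces of series attached to distinct pairs are linearly independent. Indeed, levels in different square classes give disjoint sets of exponents. Finitely many pairs in one square class are distinct components of a common $\Theta_{m'}$.

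By the formula for $\omega$, the space $\Theta^{m'+K}$ is the sum of the odd $\Theta_{m'}(d,\epsilon)$ with $\epsilon|_K=1$. The space $\Theta^{m'+K,\mathrm{irr}}$ is the part with $d=1$. As $K$ varies, the sets $\{\epsilon:\epsilon(m')=-1,\ \epsilon|_K=1\}$ are exactly the cosets in $\{\pm1\}^{\{\ell\mid m'\}}$ that consist of odd $\epsilon$. Comparing components gives the following criterion.

**Corollary 2.** *Let $n=3$ and $\mathcal V\ne0$. Let $m_0$ be the largest level occurring in $\mathcal V$, and let $\mathcal E$ be the set of $\epsilon$ occurring at that level. The Modularity Conjecture holds for $M_3$ if and only if both of the following hold.*

1. *$\mathcal E$ is a coset of a subgroup.*
2. *Either $m_0$ is the only level that occurs, or the components of $\mathcal V$ are exactly the components of $\Theta_{m_0}$ with $\epsilon\in\mathcal E$.*

Both conditions are read off from the eight-term sum (3.2). No $q$-series has to be computed.

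### 3.3 Multiplicities without Small Common Primes

Call a prime *shared* if it divides at least two of the $p_i$. Call $p_i$ *isolated* if it is coprime to all the other multiplicities.

Fix $(d,\epsilon)$. For a prime $\ell\mid P$ put $\delta=\operatorname{ord}_\ell d$ and $\rho_i=\operatorname{ord}_\ell p_i$. Relabel the fibres, for this prime only, so that $\rho_1\ge \rho_2\ge\cdots$. If $\rho_1>\rho_2$, then
$$N\equiv-q_1\bar p_1\not\equiv0\pmod\ell .\tag{3.3}$$
In particular, every isolated $p_i$ lies in $\mathrm{Ex}_m$.

Let $\Sigma_\ell\subset\{\pm1\}^n$ be the coset defined by the following conditions:

(i) $\eta_i=1$ whenever $\rho_i=0$;

(ii) $\eta_1=\epsilon_\ell$, if $\rho_1>\rho_2$ and $\delta\ge \rho_2$;

(iii) $\eta_1=\eta_2$, if $\rho_1=\rho_2\le\delta$ and $\rho_3=0$.

**Theorem 3.** *Let $n\geq3$, and suppose that neither $2$ nor $3$ is shared. Then $\lambda_\eta(d,\epsilon)>0$ if and only if $\eta\in\prod_{\ell\mid P}\Sigma_\ell$, where the product is taken in the group $\{\pm1\}^n$.*

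*Proof.* See Appendix A. ∎

**Theorem 4.** *Let $n=3$, and suppose that neither $2$ nor $3$ is shared. Let $K\subset\mathrm{Ex}_m$ be generated by the $m/p_i$ with $p_i$ isolated. Then*
$$\Theta^{m+K,\mathrm{irr}}\subset\mathcal V\subset\Theta^{m+K},\tag{3.4}$$
*and the Modularity Conjecture holds if and only if one of these inclusions is an equality.*

*The second inclusion is an equality if $\ell^{2\rho_2}\nmid m$ for every shared prime $\ell$. In particular, $\mathcal V=\Theta^{m+K}$ whenever the $p_i$ are pairwise coprime.*

*Proof.* Suppose that $p_i$ is isolated. By (i) and (ii), every element of $\prod\Sigma_\ell$ has $\eta_i=\epsilon(p_i)$. So a component of $\mathcal V$ has $\epsilon(p_i)=-1$. For odd $\epsilon$ this says $\epsilon(m/p_i)=1$, which proves the second inclusion.

Now suppose that $\delta<\rho_2$ for every shared prime. Then only (i) applies at those primes. The non-isolated coordinates of $\prod\Sigma_\ell$ are thus unconstrained, and the condition $\epsilon|_K=1$ is also sufficient. The supposition holds for $d=1$, which proves the first inclusion. It holds for all $d$ if $\ell^{2\rho_2}\nmid m$ for every shared $\ell$.

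An odd $\epsilon$ with $\epsilon|_K=1$ exists at level $m$. If all three $p_i$ are isolated, take $\epsilon(p_i)=-1$ and $\epsilon(N)=1$. Otherwise, adjust the parity at a shared prime. So $m\notin K$ and $m_0=m$, and Corollary 2 gives the remaining assertion. ∎

For pairwise coprime $p_i$ and $N=1$ we have $K=\{1,p_1p_2,p_2p_3,p_1p_3\}$. This recovers the representation in [1, Theorem 1].

**Theorem 5.** *The Modularity Conjecture fails for*
$$M(-2;\tfrac12,\tfrac13,\tfrac56),\qquad M(a;\tfrac13,\tfrac35,\tfrac56)\ \text{ for every }a\le-2,\qquad M(-1;\tfrac15,\tfrac15,\tfrac{11}{25}).$$
*The first manifold has index $12$. For $m'<12$, every non-zero odd subrepresentation of $\Theta_{m'}$ has the conjectured form.*

*Proof.* The three cases are treated in §§4.1–4.3. For $m'<12$ the odd part of $\Theta_{m'}$ has at most two components. A single component satisfies the conditions of Corollary 2, and the whole odd part is $\Theta^{m'+\{1\}}$. ∎

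## 4 Examples

The first three examples show different ways in which the conjecture fails. We then compare with the tables of [1], and finish with more than three fibres. We abbreviate $\Omega_m(c)$ to $\Omega_c$.

### 4.1 $M_3=M(-2;\frac12,\frac13,\frac56)$, $m=12$

Here $P=6$, $N=2$ and
$$G=1+\Omega_2+\Omega_3-\Omega_6 .$$
The odd part of $\Theta_{12}$ has three components.

| level | $(\epsilon_2,\epsilon_3)$ | dimension | eigenvalue of $G$ |
|---|---|---|---|
| 12 | $(-,+)$ | 6 | 2 |
| 12 | $(+,-)$ | 3 | 0 |
| 3 | $(+,-)$ | 2 | 4 |

The component of level $3$ occurs, but its signs do not occur at level $12$. So condition 2 of Corollary 2 fails. Indeed $\dim\mathcal V=8$, whereas the conjectured spaces of largest level $12$ have dimension $3$, $5$, $6$, $9$ or $11$.

This can be checked without Lemma 2. For $n=3$ we have $Z_u=\tilde\theta_{\phi_u}$, where $\phi_u=\phi_u^{(-1,-1,-1)}$. Suppose that $\phi_u\neq0$. After translating $j$ and exchanging some $u_i^\pm$, we may assume $u_i^+\equiv0$ and $u_i^-\equiv A_i\not\equiv0$ modulo $p_i$. Up to sign, (2.4) then gives
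$$\phi_u=\begin{cases}e_r+e_{r+12},\quad r\equiv\pm2 \bmod 6,&\text{if }A_3\equiv0 \bmod 3,\\ e_r,\quad 3\mid r,&\text{if }A_3\equiv A_2 \bmod 3,\\ e_r-(-1)^re_{5r+12},\quad 3\nmid r,&\text{if }A_3\equiv-A_2 \bmod 3.\end{cases}$$
All the indicated $r$ occur. Writing $\tilde\theta_r=\tilde\theta_{12,r}$, a basis of $\mathcal Z(M_3)$ is therefore
$$\tilde\theta_1-\tilde\theta_7,\quad\tilde\theta_4-\tilde\theta_8,\quad\tilde\theta_5-\tilde\theta_{11},\quad\tilde\theta_2,\quad\tilde\theta_3,\quad\tilde\theta_6,\quad\tilde\theta_9,\quad\tilde\theta_{10}.$$

### 4.2 $M_3=M(a;\frac13,\frac35,\frac56)$, $m=30N$

For $a\le-2$, the number $N=-30a-53$ is at least $7$ and is coprime to $30$. We have
$$G=(1-\Omega_5)(2-\Omega_2+\Omega_6),$$
with eigenvalues $(1-\epsilon_5)(2-\epsilon_2+\epsilon_2\epsilon_3)$. An odd component therefore occurs exactly when $\epsilon_5=-1$ and $(\epsilon_2,\epsilon_3)\ne(+,-)$.

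If $N$ has $s$ distinct prime factors, then $|\mathcal E|=3\cdot2^{s-1}$. So $\mathcal E$ is not a coset, and condition 1 fails. For $a=-2$ the index is $210$, so the conjecture fails even for square-free index.

### 4.3 $M_3=M(-1;\frac15,\frac15,\frac{11}{25})$, $m=100$

Here $P=25$, $N=4$ and $G=16-3\Omega_5-\Omega_{25}$. The eigenvalue is $0$ if $5\mid d$, and $16-\epsilon_5$ otherwise. So $\mathcal V$ contains the odd components of levels $100$ and $25$, but not the one of level $4$. Theorem 4 applies with $K=\{1\}$, and both inclusions in (3.4) are strict.

### 4.4 Manifolds from the Tables of [1]

| $M_3$ | $m$ | $G$ | $\mathcal V$ |
|---|---|---|---|
| $M(-1;\frac13,\frac13,\frac14)$ | 12 | $(1+\Omega_3)(1-\Omega_4)$ | $\Theta^{12+3}$ |
| $M(-1;\frac12,\frac17,\frac27)$ | 14 | $(1-\Omega_2)(5+\Omega_7)$ | $\Theta^{14+7}$ |
| $M(-2;\frac12,\frac12,\frac35)$ | 40 | $\Omega_2-\Omega_{10}$ | $\Theta^{10+2}$ |
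| $M(-1;\frac12,\frac13,\frac18)$ | 24 | $(1-\Omega_3)(1-\Omega_4+\Omega_8)$ | $\Theta^{24+8,\mathrm{irr}}$ |
| $M(-1;\frac12,\frac13,\frac19)$ | 18 | $(1-\Omega_2)(2-\Omega_3+\Omega_9)$ | $\Theta^{18+9,\mathrm{irr}}$ |
| $M(-2;\frac12,\frac13,\frac23)$ | 18 | $(1-\Omega_2)(1+\Omega_3)$ | $\Theta^{18+9}$ |

Here $12+3$ stands for $m=12$ and $K=\{1,3\}$, and similarly for the other rows.

The first five rows agree with [1]. The last manifold is listed there with the four-dimensional $\Theta^{18+9,\mathrm{irr}}$, whereas we find one further component, of level $2$. Proposition 1 confirms this directly, since it produces both $\tilde\theta_{18,3}+\tilde\theta_{18,15}$ and $\tilde\theta_{18,3}-2\tilde\theta_{18,9}+\tilde\theta_{18,15}$.

### 4.5 Pairwise Coprime Multiplicities, $n\ge3$

In this case $G_\eta=\prod_i(1+\eta_i\Omega_{p_i})$ and $m=|H_1(M_3)|\prod p_i$. The space $\mathcal V_k$ is the sum of the components with
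$$\epsilon(N)=1\qquad\text{and}\qquad\#\{i:\epsilon(p_i)=-1\}\in\{k+3,k+5,\dots\}.$$

## 5 Conclusion and Discussion

The idea of [1], that Wilson lines complete the $\hat Z$-invariants to a representation of the modular group, is correct for all negative Seifert manifolds over $S^2$. The projector onto $\Theta^{m+K}$, however, has to be replaced by the matrices $G_\eta$. Several questions remain open.

- For positive manifolds, the false–mock conjecture of [1, 4] suggests that the shadows of the defect invariants span $\mathcal V$. The orientation reversal of the manifold in §4.1 is a small test case for any proposed definition.

- The proof of Lemma 2 uses the Weyl group of $\mathfrak{sl}_2$ acting on each leg. It is natural to look for an analogue for other ADE groups, and for graphs with several vertices of degree at least three.

- The singularity $z_1^{p_1}+z_2^{p_2}+z_3^{p_3}=0$ is related in [13] to the non-abelian flat connections on $M_3$. We do not know a geometric explanation for its appearance in (1.3).

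## Appendix A. Proof of Theorem 3

We factorise the terms of (3.2) over the primes. Fix $\ell\mid P$, with the ordering of §3.3. Put
$$\rho=\rho_1,\qquad \kappa=\operatorname{ord}_\ell N,\qquad a_i=\ell^{-\rho_i}.$$
Since $d^2\mid m$, we have $2\delta\le \rho+\kappa$.

For $I\subset[n]$ let $x=\max_{i\notin I}\rho_i$, with $x=0$ if $I=[n]$. The $\ell$-part of $w_{I^c}/w_{[n]}$ is $\ell^{\rho-x}\prod_{i\in I}a_i$, and $\operatorname{ord}_\ell(P/P_{I^c})=\rho-x$. By (3.1),
$$\frac{w_{I^c}\,\omega(P/P_{I^c})}{w_{[n]}}=\prod_{\ell\mid P}c_\ell(I),\qquad c_\ell(I)=\psi(x)\prod_{i\in I}a_i,$$
where
$$\psi(x)=\begin{cases}\ell^{2(\rho-x)}&\text{if }\rho-x\le\delta,\\ \epsilon_\ell\,\ell^{\rho+\kappa}&\text{if }\kappa+x\le\delta,\\ 0&\text{otherwise.}\end{cases}$$
The first two cases agree when both apply. From $2\delta\le\rho+\kappa$ we get
$$|\psi(x)|\le\min\big(\ell^{2(\rho-x)},\ \ell^{\rho+\kappa}\big).\tag{A.1}$$

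Put $F_\ell(\eta)=\sum_Ic_\ell(I)\eta^I$. As a function on $\{\pm1\}^n$, the eigenvalue $\lambda_\eta(d,\epsilon)$ is a positive multiple of the convolution of the $F_\ell$. The support of a convolution of non-negative functions is the product of their supports. Theorem 3 therefore follows from the next lemma.

**Lemma 3.** *Suppose that $\ell\ge5$ or that $\ell$ is not shared. Then $F_\ell\ge0$, and its support is $\Sigma_\ell$.*

*Proof.* An index with $\rho_i=0$ contributes a factor $1+\eta_i$ to $F_\ell$, which accounts for (i). Discard these indices, and suppose that $t$ indices remain. Put $\rho_{t+1}=0$. Grouping the subsets $I$ by the first index that they omit gives
$$F_\ell=\sum_{j=1}^{t+1}\psi(\rho_j)\prod_{i<j}\eta_ia_i\prod_{j<i\le t}(1+\eta_ia_i).\tag{A.2}$$

*Case 1: $\rho_1>\rho_2$ and $\delta\ge \rho_2$.* This includes every unshared prime. By (3.3) we have $\kappa=0$, so $a_1\psi(\rho_j)=\epsilon_\ell$ for all $j\ge2$. Hence
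$$F_\ell=(1+\epsilon_\ell\eta_1)\prod_{i=2}^t(1+\eta_ia_i),$$
which gives (ii). In the remaining cases $\ell$ is shared, so all $a_i\le\frac15$.

*Case 2: $t=2$ and $\rho_1=\rho_2$.* Here
$$F_\ell=1+a_1(\eta_1+\eta_2)+a_1^2\psi(0)\,\eta_1\eta_2 .$$
If $\delta\ge \rho$, then $a_1^2\psi(0)=1$, which gives (iii). If $\delta<\rho$, then either $\psi(0)=0$ or $\kappa\le\delta<\rho$. In both cases $a_1^2|\psi(0)|\le\frac15$, so $F_\ell\ge\frac25$.

In the last two cases we show that $F_\ell>0$ everywhere. Divide (A.2) by its first term, which is positive. The result is $1+\sum_{j=2}^{t+1}R_j$, where
$$|R_j|\le|\psi(\rho_j)|\,a_1\cdots a_{j-1}\,(5/4)^{j-1}.$$
It is enough to prove that $\sum|R_j|<1$.

*Case 3: $\rho_1>\rho_2>\delta$.* Again $\kappa=0$, so $a_1|\psi(\rho_j)|\le1$ by (A.1). If $\psi(\rho_2)\ne0$, then $\rho-\rho_2\le\delta<\rho_2$, so $a_1\psi(\rho_2)=\ell^{\rho-2\rho_2}\le\frac15$. Therefore
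$$\sum|R_j|\le\frac14+\frac54\sum_{j\ge3}4^{2-j}=\frac23 .$$

*Case 4: $t\ge3$ and $\rho_1=\rho_2$.* Here $\psi(\rho_2)=1$. By (A.1), $a_1a_2|\psi(\rho_j)|\le\ell^{-2\rho_j}$. This is at most $\frac1{25}$ for $j=3$, and at most $1$ for $j\ge4$. Therefore
$$\sum|R_j|\le\frac14+\frac1{16}+\frac{25}{16}\sum_{j\ge4}4^{3-j}=\frac56 .\qquad∎$$
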